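\documentclass[10pt,a4paper]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thmain}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\FH}{\mathsf{FH}_{\A}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\PR}{\mathsf{Pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\act}{\blacktriangleright}

\begin{document}

\begin{center}
\textbf{\large Open modular functors from factorization homology by base change}\\[3mm]
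Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
By a theorem of Yeral, the morphism spaces out of the quantum structure sheaf in the factorization homology of a suitable, not necessarily finite, ribbon category form an open modular functor. The known proof passes through admissible skein modules of three-manifolds and through modular extension. We give a short proof that uses neither. Attaching a band to a surface induces a base change of the monoidal product, and the right adjoint of the monoidal product survives this base change. This yields the gluing isomorphisms for all surfaces at once, with or without marked intervals. The argument needs duals only for compact projective objects, and it does not need the ribbon condition.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

An \emph{open modular functor} is a family of mapping class group representations, one for every surface with labeled intervals in its boundary, together with isomorphisms that describe the effect of gluing two intervals \cite{MW25}. Factorization homology \cite{AF,BZBJ} provides a natural candidate for such a family. Let $\A$ be a presentable linear balanced braided category, i.e.\ a framed $E_2$-algebra in $\PR$. For a surface $\Sigma$ with $n$ marked intervals, the category $\int_\Sigma\A$ has a distinguished object $\cO_\Sigma$ and an action $\rhd$ of $\A^{\boxtimes n}$. Diffeomorphisms respect both, so the mapping class group acts on
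\begin{equation}\label{eqblocks}
\Hom_{\int_\Sigma\A}(\cO_\Sigma,X\rhd\cO_\Sigma)\ ,\qquad X\in\A^{\boxtimes n}\ .
\end{equation}
Woike proved that these spaces form an open modular functor for finite ribbon categories \cite[Theorem~6.1]{Woi}, and Yeral removed the finiteness assumption \cite[Theorem~3.4]{Yer}. The purpose of this note is to give a simpler proof of Yeral's theorem, in the following form.

\begin{maintheorem}
Let $\A$ be a framed $E_2$-algebra in $\PR$ with enough compact projective objects, all of them dualizable. There is a $\PR$-valued open modular functor $\FH$ with label category $\A$ and the following property. If every component of $\Sigma$ has a marked interval, then $\FH(\Sigma;-)$, with its mapping class group action, is the cocontinuous functor that agrees with \eqref{eqblocks} on compact projective objects $X$.
\end{maintheorem}

In \cite{Yer} it is assumed in addition that the unit is compact, that all compact objects are dualizable, that the balancing is compatible with duals, and that the ground field is algebraically closed. None of this will be used.

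\paragraph{The argument.}
For every surface with boundary, marked or not, we put
\begin{equation}\label{eqdef}
\FH(\Sigma;X):=\int^{p\in\cp(\int_\Sigma\A)}\Hom(\cO_\Sigma,p)\otimes\Hom(p,X\rhd\cO_\Sigma)\ ,
\end{equation}
where $\cp$ denotes the compact projective objects. Suppose that $\Sigma'$ arises by joining two intervals of $\Sigma$ with a band. Then the functor $q:\int_\Sigma\A\to\int_{\Sigma'}\A$ is obtained from the monoidal product $\mu:\A\boxtimes\A\to\A$ by tensoring with $\int_\Sigma\A$ over $\A\boxtimes\A$. Thanks to the duals, the right adjoint $\mu^R$ is a module functor, so it can be tensored as well. This gives
\[
q^Rq\cong\Delta\rhd-\qquad\text{with}\qquad\Delta=\mu^R(I)\ ,
\]
which is the gluing law. The gluing maps are made from an inclusion of surfaces and the counit of one adjunction, and this makes their coherence easy to check.

\paragraph{Relation to earlier work.}
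The proof in \cite{Yer} draws on four substantial results:
\begin{itemize}
\item the classification of cyclic framed $E_2$-algebras \cite{MW23}, for the cyclic structure on $\A$;
\item the comparison of factorization homology with non-semisimple skein categories \cite{BH};
\item excision for admissible skein modules of three-manifolds \cite{RST};
\item modular extension \cite{MW23,MW25}, for the surfaces without marked intervals.
\end{itemize}
We use none of them, and no lemma of \cite{Yer}. Apart from elementary facts on presheaf categories and surfaces, our input is the functoriality and $\boxtimes$-excision of factorization homology. These hold for every framed $E_2$-algebra and make no assertion about morphism spaces.

The technique of base changing an adjunction over a rigid monoidal category is well established, see \cite[Appendix~D]{Gai} and \cite{BJS}. Ben-Zvi, Brochier and Jordan \cite{BZBJ} used it to compute $\int_\Sigma\A$ for rigid abelian $\A$, and Proposition~\ref{propband} is a variant of their method. Related descriptions of morphisms in relative tensor products appear in \cite[Section~3.5.3]{KKMP}. The factorization through a compact projective object in \eqref{eqdef} is modeled on the admissibility condition of \cite{CGP,BH}. What we add is the observation that these two ideas together produce the entire open modular functor. For a construction by modular extension that goes beyond rigidity, see \cite{MW26}.

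\section{Preliminaries}

Let $k$ be a field. We write $\PR$ for the 2-category of presentable $k$-linear categories and cocontinuous linear functors, with the Deligne--Kelly product $\boxtimes$. Non-invertible natural transformations are allowed in the proofs; those that belong to the modular functor will be invertible. In a braided category left and right duals are isomorphic, and we write $Y^\vee$ for either.

\subsection{Open modular functors}

A \emph{surface} $\Sigma$ is compact and oriented, and each of its components has non-empty boundary. It comes with a finite, possibly empty set $L$ of disjoint, parametrized and collared boundary intervals. Mapping classes preserve orientations and parametrizations. They may permute the intervals, in which case labels are permuted accordingly.

If $E$ is a set of disjoint unordered pairs in $L$, then $\Sigma_E$ is the oriented surface obtained by joining the two intervals of each pair with a band. Up to a canonical mapping class, this is the same as identifying the two intervals. The disk with two marked intervals is denoted by $\D_2$.

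An open modular functor is a modular algebra over the open surface operad, see \cite[Section~2]{MW23} and \cite[Section~2]{MW25}. Let us write out what this means. The label category $\A$ carries a pairing $\kappa:\A\boxtimes\A\to\Vect$ that is symmetric, i.e.\ a $\mathbb{Z}_2$-homotopy fixed point. The pairing is non-degenerate: there is a copairing $\Delta=\Delta'\boxtimes\Delta''$ (Sweedler notation) with a natural \emph{snake isomorphism}
\[
s_X:\kappa(X,\Delta')\otimes\Delta''\longrightarrow X\ .
\]
The second snake isomorphism follows by symmetry. The copairing inherits the unique symmetry for which
\begin{equation}\label{eqsnake}
\kappa(s_X,Y):\kappa(X,\Delta')\otimes\kappa(\Delta'',Y)\longrightarrow\kappa(X,Y)
\end{equation}
is $\mathbb{Z}_2$-equivariant, so $\Delta$ can label an unordered pair of intervals. One then asks for the following.
\begin{itemize}
\item[(M1)] Cocontinuous functors $F(\Sigma;-):\A^{\boxtimes L}\to\Vect$, functorial for mapping classes and symmetric monoidal for disjoint unions.
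\item[(M2)] Isomorphisms $g_E:F(\Sigma;X\boxtimes\Delta^{\boxtimes E})\to F(\Sigma_E;X)$, natural in $X$ and for mapping classes and compatible with disjoint unions, such that $g_\emptyset=\mathrm{id}$ and $g_{E_1\sqcup E_2}=g_{E_2}\circ g_{E_1}$.
\item[(M3)] Compatibility with the operadic identity: $F(\D_2;-)=\kappa$ as symmetric pairings, and gluing $\D_2$ to a marked interval acts by $s$ on the label of that interval.
\end{itemize}

\subsection{Factorization homology}

Let $\A$ be a framed $E_2$-algebra in $\PR$ with unit $I$. We need two properties of its factorization homology.
\begin{itemize}
\item \emph{Functoriality} \cite{AF,BZBJ}. The assignment $\Sigma\mapsto\int_\Sigma\A$ is a symmetric monoidal functor with value $\A$ on the disk. It takes oriented embeddings to cocontinuous functors and isotopies to natural isomorphisms. The empty embedding defines $\cO_\Sigma$, and inserting disks through the collars of the marked intervals defines the action $\rhd$ of $\A^{\boxtimes L}$. An embedding that respects some of the collars induces a module functor for the corresponding actions, and this functor preserves the distinguished object.

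\item \emph{Excision} \cite[Lemma~3.18]{AF}, \cite[Corollary~2.40]{AFT}. Glue a surface $N$ to $\Sigma$ along a set $J$ of boundary intervals, and let $\cC=\A^{\boxtimes J}$ act on $\int_N\A$ from the right and on $\int_\Sigma\A$ from the left. Then the inclusion of the two pieces induces an equivalence
\begin{equation}\label{eqexc}
\int_N\A\ \boxtimes_{\cC}\int_\Sigma\A\ \simeq\ \int_{N\cup_J\Sigma}\A\ .
\end{equation}
Under it, the isomorphism $n\boxtimes_\cC(Y\rhd m)\cong(n\lhd Y)\boxtimes_\cC m$ comes from sliding disks across $J$.
\end{itemize}
Excision applies because $\PR$ is cocomplete and $\boxtimes$ preserves colimits in each variable. The relative product $\boxtimes_\cC$ corepresents the category of $\cC$-balanced cocontinuous functors. It is therefore a 2-functor in each module, and it is generated under colimits by the objects $n\boxtimes_\cC m$.

\subsection{Compact projective objects}\label{seccp}

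An object $p$ of $\M\in\PR$ is \emph{compact projective} if $\Hom(p,-)$ is cocontinuous. We say that $\M$ has \emph{enough} of them if a set $\mathcal{G}$ of such objects generates $\M$ under colimits. Then $\M$ is the category of linear presheaves on $\mathcal{G}$ \cite[Theorem~5.26]{Kel}, and $\cp(\M)$ consists of the retracts of finite sums of objects of $\mathcal{G}$. In particular, the functors $\Hom(p,-)$ for $p\in\mathcal{G}$ jointly detect colimits, and a transformation between cocontinuous functors on $\M$ is invertible if it is so on $\mathcal{G}$. For two such categories, $\M_1\boxtimes\M_2$ has the compact projective generators $p_1\boxtimes p_2$, and
\begin{equation}\label{eqkuenneth}
\Hom(p_1\boxtimes p_2,m_1\boxtimes m_2)\cong\Hom(p_1,m_1)\otimes\Hom(p_2,m_2)\ .
\end{equation}

If $\M$ is moreover pointed by an object $\cO$, we put
\[
\Gamma(m):=\int^{p\in\cp(\M)}\Hom(\cO,p)\otimes\Hom(p,m)
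\]
and denote by $t_m:\Gamma(m)\to\Hom(\cO,m)$ the composition map. The functor $\Gamma$ is cocontinuous, and $t_m$ is invertible for $m\in\cp(\M)$ by the Yoneda Lemma. If $u$ is a pointed functor between two such categories that preserves compact projective objects, then applying $u$ to both tensor factors gives a natural map
\[
u_\sharp:\Gamma(m)\longrightarrow\Gamma(um)\ .
\]
These maps are compatible with $t$, with composition of functors, and with pointed natural isomorphisms.

\section{Construction of the open modular functor by base change}

From now on, $\A$ is a framed $E_2$-algebra in $\PR$ with enough compact projective objects, all of them dualizable.

\subsection{Attaching bands}

Let $B=[0,1]^2$ be a band. Its two ends make $\int_B\A$ a right $\A\boxtimes\A$-module, and we consider the module functor
\[
\mu:\A\boxtimes\A\longrightarrow\int_B\A\ ,\qquad Y\longmapsto\cO_B\lhd Y\ .
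\]
As a plain functor, $\mu$ is the monoidal product of $\A$, since it is induced by an embedding of two disks into a disk. Let $\mu^R$ be its right adjoint. We define
\[
\Delta:=\mu^R(\cO_B)\in\A\boxtimes\A
\]
and write $\ev:\mu(\Delta)\to\cO_B$ for the counit. The half turn of $B$ is an involution that exchanges the two ends. It makes $\mu$ equivariant and $\cO_B$ a homotopy fixed point for $\mathbb{Z}_2$. By its universal property, $\Delta$ has a unique $\mathbb{Z}_2$-homotopy fixed point structure for which $\ev$ is equivariant.

The next lemma is standard, compare \cite[Section~4]{BJS}. We include its short proof.

\begin{lemma}\label{lemrigid}
\leavevmode
\begin{itemize}
\item[(i)] The action of a dualizable object of $\A^{\boxtimes n}$ on a module category preserves compact projective objects. If $P\in\cp(\A)$, then $P^\vee\in\cp(\A)$.
\item[(ii)] $\mu\dashv\mu^R$ is an adjunction of cocontinuous right $\A\boxtimes\A$-module functors.
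\end{itemize}
\end{lemma}

\begin{proof}
(i) The functor $Y\rhd-$ has the cocontinuous right adjoint $Y^\vee\rhd-$, which gives the first claim. The second follows because, by a zigzag identity, $P^\vee$ is a retract of $P^\vee\otimes P\otimes P^\vee\cong(P^\vee\otimes P^\vee)\otimes P$.

(ii) For $P,Q\in\cp(\A)$, the functor $\Hom(P\boxtimes Q,\mu^R(-))\cong\Hom(P\otimes Q,-)$ is cocontinuous by (i). Hence $\mu^R$ is cocontinuous. As the right adjoint of a module functor, it has a lax module structure $\mu^R(-)\otimes Y\to\mu^R(-\lhd Y)$ that is respected by the unit and the counit. For dualizable $Y$, passing to left adjoints turns this map into the module constraint $\mu(-)\lhd Y^\vee\cong\mu(-\otimes Y^\vee)$. It is therefore invertible for $Y=P\boxtimes Q$, and by cocontinuity for all $Y$.
\end{proof}

Now let $E$ be a set of disjoint pairs of marked intervals of $\Sigma$. Let $N$ be the disjoint union of the corresponding bands, and put $\cC=(\A\boxtimes\A)^{\boxtimes E}$. Under \eqref{eqexc}, the inclusion $\Sigma\subset\Sigma_E$ induces the functor
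\[
q:\int_\Sigma\A\longrightarrow\int_{\Sigma_E}\A\ ,\qquad m\longmapsto\cO_N\boxtimes_\cC m\ .
\]
Sliding each copy of $\Delta$ into its band and applying $\ev$ there defines a natural map
\[
c_m:\ q(\Delta^{\boxtimes E}\rhd m)\cong\mu(\Delta)^{\boxtimes E}\boxtimes_\cC m\xrightarrow{\ \ev^{\boxtimes E}\ }\cO_N\boxtimes_\cC m=qm\ .
\]

\begin{proposition}\label{propband}
The functor $q$ preserves compact projective objects, and its image generates $\int_{\Sigma_E}\A$ under colimits. For all $m',m\in\int_\Sigma\A$, the map
\begin{equation}\label{eqband}
\Hom(m',\Delta^{\boxtimes E}\rhd m)\longrightarrow\Hom(qm',qm)\ ,\qquad f\longmapsto c_m\circ q(f)
\end{equation}
is bijective.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemrigid}~(ii), $\mu^{\boxtimes E}\dashv(\mu^R)^{\boxtimes E}$ is an adjunction of right $\cC$-modules in $\PR$. Apply the 2-functor $-\boxtimes_\cC\int_\Sigma\A$ to it. The left adjoint becomes $q$. Hence $q$ has a cocontinuous right adjoint, given by
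\[
q^R(n\boxtimes_\cC m)=(\mu^R)^{\boxtimes E}(n)\rhd m\ ,
\]
and so $q$ preserves compact projective objects. Taking $n=\cO_N$, we find $q^Rqm=\Delta^{\boxtimes E}\rhd m$, with counit $c_m$. Thus \eqref{eqband} is the adjunction isomorphism. Finally, $\mu$ is essentially surjective, so every generator $n\boxtimes_\cC m$ has the form $(\cO_N\lhd Y)\boxtimes_\cC m\cong q(Y\rhd m)$.
\end{proof}

\subsection{The open modular functor}

Choose one boundary interval, marked or not, in each of the $r$ components of $\Sigma$. We write $\act$ for the resulting action of $\A^{\boxtimes r}$ on $\int_\Sigma\A$. In the expression $P\act m$, the letter $P$ always stands for a product $P_1\boxtimes\dots\boxtimes P_r$ with $P_i\in\cp(\A)$. By Lemma~\ref{lemrigid}~(i), $P^\vee$ is again such a product.

\begin{lemma}\label{lemgen}
The objects $P\act\cO_\Sigma$ are compact projective generators of $\int_\Sigma\A$, so Subsection~\ref{seccp} provides a cocontinuous functor $\Gamma_\Sigma:\int_\Sigma\A\to\Vect$. For every $m\in\int_\Sigma\A$, the map
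\[
t:\Gamma_\Sigma(P\act m)\longrightarrow\Hom(\cO_\Sigma,P\act m)
\]
is invertible.
\end{lemma}

\begin{proof}
The surface $\Sigma$ can be built from $r$ disks, one for each component, by attaching bands. The associated functor $q:\A^{\boxtimes r}\to\int_\Sigma\A$ is isomorphic to $-\act\cO_\Sigma$, because any two oriented embeddings of a disk into a connected surface are isotopic. Proposition~\ref{propband} gives the first claim.

It follows that $\Hom(\cO_\Sigma,P\act m)\cong\Hom(P^\vee\act\cO_\Sigma,m)$ is cocontinuous in $m$. So it suffices to prove the second claim for compact projective $m$. In this case $P\act m$ is compact projective by Lemma~\ref{lemrigid}~(i), and $t$ is invertible.
\end{proof}

\begin{theorem}\label{thmain}
Let $\A$ be a framed $E_2$-algebra in $\PR$ with enough compact projective objects, all of them dualizable. There is a $\PR$-valued open modular functor $\FH$ with label category $\A$ and the following property. If every component of $\Sigma$ has a marked interval, then $\FH(\Sigma;-)$, with its mapping class group action, is the cocontinuous functor that agrees with \eqref{eqblocks} on compact projective objects $X$.
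\end{theorem}

\begin{proof}
We put $\FH(\Sigma;X):=\Gamma_\Sigma(X\rhd\cO_\Sigma)$, which is formula \eqref{eqdef}. This is cocontinuous in $X$.
\begin{itemize}
\item \emph{Mapping classes.} A diffeomorphism $f$ induces a pointed module equivalence $f_*$, and we let $f$ act by $(f_*)_\sharp$. This respects composition. It depends only on the mapping class, since an isotopy induces an isomorphism of pointed module functors.

Suppose that every component has a marked interval, and choose $\act$ among the marked intervals. Lemmas~\ref{lemgen} and~\ref{lemrigid}~(i) show that $X\rhd\cO_\Sigma$ is compact projective if $X$ is a $\boxtimes$-product of objects of $\cp(\A)$, and hence for all $X\in\cp(\A^{\boxtimes L})$. For these $X$, the map $t$ identifies $\FH(\Sigma;X)$ equivariantly with \eqref{eqblocks}.

\item \emph{Disjoint unions.} Taking $\boxtimes$-products of morphisms gives associative, unital and symmetric maps
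\[
\Gamma_{\Sigma_1}(m_1)\otimes\Gamma_{\Sigma_2}(m_2)\longrightarrow\Gamma_{\Sigma_1\sqcup\Sigma_2}(m_1\boxtimes m_2)
\]
that are natural for diffeomorphisms. On generators $m_1=P\act\cO_{\Sigma_1}$ and $m_2=Q\act\cO_{\Sigma_2}$, duality turns this map into \eqref{eqkuenneth} for $p_1=P^\vee\act\cO_{\Sigma_1}$ and $p_2=Q^\vee\act\cO_{\Sigma_2}$. So it is invertible, and (M1) holds.

\item \emph{Gluing.} For $m\in\int_\Sigma\A$, let $g_E$ be the upper row of the commutative diagram
\[
\begin{tikzcd}
\Gamma_\Sigma(\Delta^{\boxtimes E}\rhd m)\ar[r,"q_\sharp"]\ar[d,"t"']
&\Gamma_{\Sigma_E}(q(\Delta^{\boxtimes E}\rhd m))\ar[r,"\Gamma(c_m)"]
&\Gamma_{\Sigma_E}(qm)\ar[d,"t"]\\
\Hom(\cO_\Sigma,\Delta^{\boxtimes E}\rhd m)\ar[rr,"\cong"]
&&\Hom(\cO_{\Sigma_E},qm)
\end{tikzcd}
\]
whose lower row is \eqref{eqband}. We claim that $g_E$ is invertible. The upper row is cocontinuous in $m$, so we may take $m=P\act\cO_\Sigma$, where $\act$ now uses intervals disjoint from the marked ones. Then $\Delta^{\boxtimes E}\rhd m\cong P\act(\Delta^{\boxtimes E}\rhd\cO_\Sigma)$, and the left vertical map is invertible by Lemma~\ref{lemgen}. The right one is invertible because $qm$ is compact projective. This proves the claim. For $m=X\rhd\cO_\Sigma$, with $X$ labeling the intervals that are not glued, we have $qm\cong X\rhd\cO_{\Sigma_E}$ and obtain
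\[
g_E:\FH(\Sigma;X\boxtimes\Delta^{\boxtimes E})\xrightarrow{\ \cong\ }\FH(\Sigma_E;X)\ .
\]

\item \emph{Coherence.} A diffeomorphism extends over each band by the identity or by the half turn, and $\ev$ is equivariant for the latter. Hence $q$ and $c$, and with them $g_E$, are natural for diffeomorphisms. For a disjoint union, $q$ and $c$ are the $\boxtimes$-products of those for the pieces. Clearly $g_\emptyset=\mathrm{id}$. For $E=E_1\sqcup E_2$, let $q_i$ and $c_i$ belong to the two successive gluings. Then $q=q_2q_1$ and $c=c_2\circ q_2(c_1)$, because the slides and evaluations take place in disjoint regions of the surface. Naturality of $q_{2\sharp}$ gives
\[
g_{E_2}\,g_{E_1}=\Gamma(c_2)\,q_{2\sharp}\,\Gamma(c_1)\,q_{1\sharp}
=\Gamma(c_2\circ q_2(c_1))\,(q_2q_1)_\sharp=g_E\ .
\]
This proves (M2).

\item \emph{Self-duality.} Put $\kappa:=\FH(\D_2;-)$, which is symmetric by (M1). For $X\in\A$ and $P\in\cp(\A)$, Lemma~\ref{lemgen} gives
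\[
\kappa(X,P)\cong\Hom(I,X\otimes P)\cong\Hom(P^\vee,X)\ .
\]
Duality is an anti-equivalence of $\cp(\A)$, and $\A$ is the category of presheaves on $\cp(\A)$. Thus $X\mapsto\kappa(X,-)$ is fully faithful. Write $TX:=\kappa(X,\Delta')\otimes\Delta''$. Gluing two copies of $\D_2$ gives an isomorphism $\kappa(TX,-)\to\kappa(X,-)$, which therefore comes from a unique natural isomorphism $s_X:TX\to X$. So $\kappa$ is non-degenerate with copairing $\Delta$. The map \eqref{eqsnake} is a gluing map, hence equivariant for the diffeomorphism that exchanges the two disks. This says that our symmetry of $\Delta$ is the one inherited from $\kappa$.

\item \emph{The operadic identity.} Regard $\FH(\Sigma;-)$ as a functor $G$ of the label of one interval. Gluing $\D_2$ to that interval gives a natural isomorphism $h_X:G(TX)\to G(X)$. We show $h=Gs$ by the cancellation argument familiar from units in monoidal categories \cite{Koc}. Gluing two copies of $\D_2$ in a row, in the two possible orders, yields $h_X\circ h_{TX}=h_X\circ G(Ts_X)$. Since $s$ is natural and invertible, $Ts_X=s_{TX}$. Hence $h$ and $Gs$ agree at $TX$, and so at $X\cong TX$. This proves (M3).\qedhere
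\end{itemize}
\end{proof}

\begin{remark}
The pairing and the copairing are those of \cite{Yer}. Indeed, for $Q,R\in\cp(\A)$ we have $\kappa(Q,R)\cong\Hom(I,Q\otimes R)$ and
\[
\Hom(Q\boxtimes R,\Delta)\cong\Hom(Q\otimes R,I)\cong\int^{P\in\cp(\A)}\Hom(Q,P^\vee)\otimes\Hom(R,P)\ ,
\]
so that $\Delta\cong\int^{P\in\cp(\A)}P^\vee\boxtimes P$. Moreover, $I\rhd\cO_\Sigma\cong\cO_\Sigma$, so adding an interval with label $I$ does not change $\FH$. Our values on unmarked surfaces thus agree with the ones obtained in \cite{Yer} by inserting the unit.
\end{remark}

\begin{example}[The annulus]
For the unmarked annulus, Theorem~\ref{thmain} and Proposition~\ref{propband} identify $t:\Gamma(\cO)\to\Hom(\cO,\cO)$ with the canonical map
\[
\int^{P\in\cp(\A)}\Hom(I,P^\vee\otimes P)\longrightarrow\Hom\Big(I,\int^{P\in\cp(\A)}P^\vee\otimes P\Big)\ .
\]
Let $\A$ be the category of representations of $\mathbb{Z}/\ell$ in characteristic $\ell>0$. The coend on the right is then the trivial representation of dimension $\ell$. A map between trivial representations that factors through a projective one vanishes, so $t=0$. This is why \eqref{eqdef}, and not \eqref{eqblocks}, is the formula to use on unmarked surfaces.
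\end{example}

\begin{example}[A balancing that is not ribbon]
Let $\A$ be the category of $\mathbb{Z}$-graded vector spaces with the flip as braiding, and let the balancing act by $\zeta^d$ in degree $d$, for some $\zeta\in k^\times$. Theorem~\ref{thmain} applies for every $\zeta$, whereas the balancing is compatible with duals only for $\zeta^2=1$.
\end{example}

\end{document}
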